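# Essential factors of self-coverings have parabolic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a branched covering of $S^2$ of degree at least two. We prove that if $f$ is a factor of a self-covering of any compact manifold or polyhedron, by any continuous map that is not null-homotopic, then $f$ is postcritically finite with parabolic orbifold. The same holds if $f$ is a factor of an arbitrary continuous self-map of the 2-torus by a map of nonzero degree. The theorems of Bonk–Meyer, Llavayol–Xavier and Pakovich treat the case where the semiconjugacy is a branched covering from the 2-torus.

## 1. Introduction

Throughout, $f:S^2\to S^2$ is an orientation-preserving branched covering of degree $d\ge2$, and $\operatorname{CV}(f)$ is its set of critical values. It is a *Thurston map* if $\operatorname{post}(f)=\bigcup_n\operatorname{CV}(f^n)$ is finite. Let $\alpha_f(y)\in\mathbb N\cup\{\infty\}$ be the least common multiple of the local degrees $\deg(f^n,q)$ with $f^n(q)=y$. We call $f$ *parabolic* if it is a Thurston map and the orbifold $(S^2,\alpha_f)$ has Euler characteristic zero.

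We study the equation
$$f\circ\Theta=\Theta\circ A,\qquad A:M\to M,\quad \Theta:M\to S^2\ \text{ continuous}.\tag{$*$}$$

### Known results

Suppose that $M=T^2$, that $A$ is a covering, and that $\Theta$ is a branched covering.

- In the holomorphic case, it is classical that $f$ is parabolic [Mi].
- Bonk and Meyer [BM20] proved that an *expanding* Thurston map arises in this way if and only if it is parabolic, if and only if it is a Lattès-type map. They asked whether $f$ is parabolic without the expansion hypothesis.
- Llavayol and Xavier [LX] proved that it is.
- Pakovich [P26] gave another proof and a refinement, as part of a description of the solutions of $(*)$ in branched coverings of closed surfaces.

To my knowledge these are the strongest previous results. All of them use that $\Theta$ is a branched covering of surfaces.

### New results

From now on $M$ is a compact connected metrizable ANR, for example a compact connected manifold or polyhedron of any dimension.

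**Theorem A.** *Suppose that $(*)$ holds, $A$ is a covering map, and $\Theta$ is not null-homotopic. Then $f$ is parabolic.*

Neither expansion nor postcritical finiteness is assumed, and $\Theta$ is merely continuous. On the 2-torus, the assumption on $A$ can be dropped too.

**Theorem B.** *Suppose that $(*)$ holds, $M=T^2$, and $\deg\Theta\ne0$. Then $f$ is parabolic.*

The method also applies to some null-homotopic maps. A point is a *stable value* of $\Theta$ if it is attained by every continuous map sufficiently close to $\Theta$. A map is *light* if its fibres are totally disconnected, for example finite.

**Theorem C.** *Suppose that $(*)$ holds and $A$ is a covering map. Then $f$ is parabolic in each of the following cases.*

*(a) $\Theta$ is open and $\pi_1M$ has no free subgroup of rank two (for example, $M=T^k$).*

*(b) $M=T^2$, $f$ is an expanding Thurston map, and $\Theta$ has a stable value. Every light map $T^2\to S^2$ has a stable value.*

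**Corollary D.** *Let $f$ be a rational map or an expanding Thurston map. The following are equivalent.*

1. *$f$ is parabolic.*
2. *$(*)$ holds for some $M$, some covering $A$, and some $\Theta$ that is not null-homotopic.*
3. *$(*)$ holds for $M=T^2$, some continuous $A$, and some $\Theta$ of nonzero degree.*

*For rational maps, these conditions characterize the Lattès maps and the conjugates of $z^{\pm d}$ and $\pm T_d$, where $T_d$ is the Chebyshev polynomial. For expanding Thurston maps, they characterize the Lattès-type maps, and they are also equivalent to being a factor of a covering of $T^2$ by a light map.*

Power maps and Chebyshev polynomials have periodic critical points, so they are not quotients of torus endomorphisms by branched coverings [BM17, Lemma 3.12]. Thus, even on $T^2$, one cannot in general replace $\Theta$ by a branched covering.

None of the hypotheses of Theorem A can be omitted.

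- Every expanding Thurston map has an iterate that is a factor of a circle map $z\mapsto z^k$ by a surjection $S^1\to S^2$ [Me]. That iterate is therefore also a factor of a covering of $T^2$. So surjectivity of $\Theta$ is not enough.
- Without the hypothesis on $A$, take $M=S^2$, $A=f$ and $\Theta=\mathrm{id}$.
- Without the ANR hypothesis, take the inverse limit of $f$ with its shift homeomorphism. The projection to $S^2$ is nonzero on Čech $H^2$.

### Method

For each finite $Q\subset S^2$ we attach orbifolds to certain components of $M\setminus\Theta^{-1}(Q)$. The construction is a topological analogue of the Stein factorization and orbifold base of a holomorphic map (compare [Ca]). If $\Theta$ is not null-homotopic, one of these orbifolds has Euler characteristic bounded below in terms of $M$ alone. The proof of this combines Gromov–Thurston straightening [Th, Ch. 6] with a count of triangles in the spirit of [Du]. As $Q$ grows, we obtain a limit orbifold on which an iterate of $A$ induces a self-covering. The last step, Lemma 2.1, adapts the argument of [LX] and [P26].

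## 2. Orbifolds

An *orbifold* $O=(X,\nu)$ is a closed connected oriented surface with a function $\nu:X\to\mathbb N\cup\{\infty\}$ equal to $1$ outside a finite set. Put
$$\chi(O)=\chi(X)-\sum_x\bigl(1-1/\nu(x)\bigr).$$
By convention, every element of $\mathbb N\cup\{\infty\}$ divides $\infty$. If $O'=(X',\nu')$ is another orbifold and $B:X'\to X$ is a branched covering, the Riemann–Hurwitz formula gives
$$\deg B\cdot\chi(O)-\chi(O')=\sum_{x\in X'}\left(\frac{\deg(B,x)}{\nu(Bx)}-\frac1{\nu'(x)}\right).\tag{1}$$

Call $B$ an *orbifold map* if $\nu(Bx)$ divides $\deg(B,x)\nu'(x)$ for all $x$. Then all terms in (1) are nonnegative. Call $B$ an *orbifold covering* if $\nu(Bx)=\deg(B,x)\nu'(x)$ for all $x$. Then all terms vanish.

**Lemma 2.1.** *Let $B$ be an orbifold self-covering of $(X,\nu)$, and let $\theta:X\to S^2$ be a branched covering with $\theta B=f^p\theta$ for some $p\ge1$. Then $f$ is parabolic.*

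*Proof.* The maps $f$ and $f^p$ have the same postcritical set and ramification function, so assume $p=1$. Choose such data $(X,\nu,B,\theta)$ with $\deg\theta$ minimal. Note that $\deg B=d$.

Away from finite sets, $(B,\theta)$ is a covering onto a component of the fibre product $\{(x,y):\theta(x)=f(y)\}$. Filling in punctures gives a closed surface $X_1$ and branched coverings $h:X\to X_1$, $b:X_1\to X$ and $\theta_1:X_1\to S^2$ with
$$B=bh,\qquad \theta=\theta_1h,\qquad\theta b=f\theta_1 .$$
Put $\nu_1(z)=\nu(bz)/\deg(b,z)$. For $z=h(x)$ this equals $\deg(h,x)\nu(x)$. So $(X_1,\nu_1)$ is an orbifold, and $b$ and $h$ are orbifold coverings. Since $\theta_1(hb)=f\theta_1$, minimality gives $\deg h=1$.

Hence, for all but finitely many $x$, the map $\theta$ sends $B^{-1}(x)$ injectively, and so bijectively, to $f^{-1}(\theta x)$. By compactness and the openness of $f$, surjectivity holds for every $x$. Induction gives
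$$\theta(B^{-n}(x))=f^{-n}(\theta x)\qquad(x\in X,\ n\ge1).\tag{2}$$

Put $w(x)=\nu(x)\deg(\theta,x)$. Multiplicativity of local degrees gives
$$w(B^nx)=\deg(f^n,\theta x)\,w(x).\tag{3}$$
So the finite set $P=\theta(\{w>1\})$ contains $\operatorname{post}(f)$.

Let $y=\theta(x)$. By (2) and (3), every local degree of an iterate of $f$ over $y$ divides $w(x)$. If $y$ has an iterated preimage outside $P$, one of these degrees equals $w(x)$. Otherwise $\#f^{-n}(y)$ is bounded, so these degrees are unbounded and $w(x)=\infty$. In both cases $w(x)=\alpha_f(y)$.

By (3), $f$ is therefore an orbifold self-covering of $(S^2,\alpha_f)$. By (1), this orbifold has Euler characteristic zero. ∎

## 3. The orbifolds of a continuous map

We use the following standard facts [Bo]: $M$ is locally path connected, has a universal cover, and is homotopy dominated by a finite simplicial complex. In particular $b_1(M)<\infty$. We identify $S^2$ with the round sphere.

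Fix a continuous map $\Theta:M\to S^2$. The letter $Q$ always denotes a nonempty finite subset of $S^2$. A *$Q$-component* is a component $U$ of $M\setminus\Theta^{-1}(Q)$. It is open, and $\Theta:U\to S^2\setminus Q$ is proper. Let
$$\theta_U:X_U^\circ\to S^2\setminus Q$$
be the connected covering associated with the subgroup $\Theta_*\pi_1U$. Then $\Theta|U=\theta_Ug_U$, where $g_U:U\to X_U^\circ$ is proper and surjective on $\pi_1$. In particular, $g_U(U)$ is closed.

Call $U$ *full* if $g_U$ is surjective. In that case the fibres of $\theta_U$ are compact, hence finite. Filling in the punctures then gives a branched covering $\theta_U:X_U\to S^2$ of closed surfaces. Define
$$R_U=(g_U)_*\ker(\pi_1U\to\pi_1M),\qquad \Gamma_U=\pi_1(X_U^\circ)/R_U .$$
The subgroup $R_U$ is normal, and $\Gamma_U$ is a quotient of a subgroup of $\pi_1M$.

For a puncture $x\in X_U\setminus X_U^\circ$, let $c_x$ be the class of a small loop around $x$, defined up to conjugacy. Let $\nu_U(x)$ be its order in $\Gamma_U$. Put $\nu_U=1$ on $X_U^\circ$, and $O_U=(X_U,\nu_U)$.

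**Lemma 3.1.** *If $U$ is full, then $R_U$ is the normal closure of the elements $c_x^{\nu_U(x)}$ with $\nu_U(x)<\infty$.*

*Proof.* These elements lie in $R_U$ by definition. Conversely, let $\phi:\overline{\mathbb D}\to M$ be continuous with $\phi(\partial\mathbb D)\subset U$. Choose disjoint open disks $D_q$ around the points $q\in Q$. Choose a compact polygonal subsurface $P\subset\mathbb D$ that contains $(\Theta\phi)^{-1}(Q)$ in its interior and is mapped by $\Theta\phi$ into $\bigcup D_q$.

The closure of the component of $\overline{\mathbb D}\setminus P$ containing $\partial\mathbb D$ is a disk with finitely many holes, and $\phi$ maps it into $U$. If $\gamma$ is the boundary of a hole, then $\phi\gamma$ is null-homotopic in $M$, and $\Theta\phi\gamma$ lies in some $D_q\setminus\{q\}$. Thus $g_U\phi\gamma$ is conjugate to a power $c_x^j$ that belongs to $R_U$. The class of $g_U\phi|\partial\mathbb D$ is a product of conjugates of such powers. ∎

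**Lemma 3.2.** *Let $F:S^2\to S^2$ be a branched covering, possibly the identity, and let $H:M\to M$ be continuous with $F\Theta=\Theta H$. Let $Q'\supset F^{-1}(Q)$, let $U'$ be a $Q'$-component, and let $U$ be the $Q$-component containing $H(U')$.*

*(a) There is a continuous map $B:X_{U'}^\circ\to X_U^\circ$ with $\theta_UB=F\theta_{U'}$ and $Bg_{U'}=g_UH$.*

*(b) If $U'$ is full, then $U$ is full, $B$ is unique, and $B$ extends to an orbifold map $O_{U'}\to O_U$.*

*(c) If in addition $H$ is a covering, $Q\supset\operatorname{CV}(F)$ and $Q'=F^{-1}(Q)$, then $H(U')=U$ and $B$ is an orbifold covering.*

*Proof.* (a) The image of $F\theta_{U'}$ on $\pi_1$ is $\Theta_*H_*\pi_1U'\subset\Theta_*\pi_1U$. Apply the lifting criterion and the uniqueness of lifts.

(b) Over the complement of the finite set $F(Q')\cup\operatorname{CV}(F)$, the map $B$ is a morphism of connected coverings, hence itself a covering. So the closed set $g_U(U)\supset B(X_{U'}^\circ)$ is dense, and $U$ is full. It also follows that $B$ extends to a branched covering. Uniqueness follows from the surjectivity of $g_{U'}$.

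Clearly $B_*R_{U'}\subset R_U$. If $Bx$ is a puncture, then so is $x$, and $B_*c_x$ is conjugate to $c_{Bx}^{\deg(B,x)}$. This gives the required divisibility.

(c) Now $U'$ is a component of $H^{-1}(U)$, so $H:U'\to U$ is a covering. The map $B:X_{U'}^\circ\to X_U^\circ$ is also a covering. A loop in $U$ that is null-homotopic in $M$ lifts to a loop in $U'$ that is null-homotopic in $M$. Hence the injective homomorphism $B_*$ maps $R_{U'}$ onto $R_U$.

Let $x$ be a puncture and $e=\deg(B,x)$. Choose representatives such that $B_*c_x=c_{Bx}^e$, and such that $c_{Bx}^j$ lies in the image of $B_*$ exactly when $e\mid j$. Then $c_{Bx}^j\in R_U$ if and only if $j=ei$ with $c_x^i\in R_{U'}$. Thus $\nu_U(Bx)=e\,\nu_{U'}(x)$. ∎

When $F$ and $H$ are identity maps, so that $U'\subset U$, we write $\iota$ instead of $B$.

**Lemma 3.3.** *For each closed round disk $D\subset S^2$ there is a constant $N_D$, independent of $Q$, such that*
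$$\sum_{U\text{ a full }Q\text{-component}}\#\pi_0\bigl(\theta_U^{-1}(D)\bigr)\le N_D .$$
*In particular, the number of full $Q$-components is bounded independently of $Q$.*

*Proof.* Let $J$ be the union of $D$ and a disjoint closed round disk. Let $J'\subset\operatorname{int}J$ consist of one smaller closed disk in each of the two. Let $\mathcal W$ be the set of components of $\Theta^{-1}(\operatorname{int}J)$ that meet $\Theta^{-1}(J')$. This set is finite by compactness, and it does not depend on $Q$.

Fix $Q$. The number $k$ of full $Q$-components is finite, because they all meet the compact fibre over a given point outside $Q$. Form a graph $\mathcal G$ whose vertices are the full components and the members of $\mathcal W$. It has one edge for each component $E$ of each set $\theta_U^{-1}(J)$, as follows. The set $E$ maps onto one of the two disks. By fullness, there is $z_E\in U$ with $g_U(z_E)\in E$ and $\Theta(z_E)\in J'$. The edge runs from $U$ to the member $W\in\mathcal W$ containing $z_E$.

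Choose a base point in each $W$, and a base point $z_U\in U\setminus\Theta^{-1}(J)$ in each full $U$. Map $\mathcal G$ to $M$ by sending the edge $E$ to a path in $U$ from $z_U$ to $z_E$, followed by a path in $W$ to its base point.

For an edge $E\subset X_U$, choose a continuous function $\beta:X_U\to[0,1]$ that equals $1$ on $E$ and vanishes on $\theta_U^{-1}(J\cup Q)\setminus E$ and at $g_U(z_U)$. Define $\phi_E:M\to\mathbb R/\mathbb Z$ to be $\beta g_U \bmod 1$ on $U$ and $0$ elsewhere. It is continuous, because $g_U$ is proper and $\beta$ takes integer values at the punctures. It vanishes on every $W\in\mathcal W$. It winds once along the edge $E$ and zero times along every other edge.

It follows that $H_1(\mathcal G)\to H_1(M)$ is injective. So the number $e$ of edges satisfies $e\le b_1(M)+k+\#\mathcal W$. Since $e\ge2k$, we get $e\le2(b_1(M)+\#\mathcal W)$. ∎

## 4. A lower bound for the Euler characteristic

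**Proposition 4.1.** *There is a constant $C=C(M)\ge0$ with the following property. If $\Theta:M\to S^2$ is not null-homotopic, then for every $Q$ there is a full $Q$-component $U$ with $\chi(O_U)\ge-C$.*

*Proof.* Choose a finite simplicial complex $K$ and maps $u:K\to M$ and $v:M\to K$ with $uv\simeq\mathrm{id}$. Let $C$ be the number of 2-simplices of $K$. Fix $Q$, and suppose that $\chi(O_U)<-C$ for every full $U$. We show that $\Theta$ is null-homotopic.

**Step 1: discarding the components that are not full.** Let $Y$ be the one-point compactification of the finite disjoint union $\bigsqcup_{U\text{ full}}X_U^\circ$. Let $\lambda:M\to Y$ equal $g_U$ on each full $U$ and $\infty$ elsewhere. It is continuous by properness. We claim that $\Theta\simeq\psi\lambda$ for some $\psi:Y\to S^2$.

Choose a closed round disk $\Delta\subset S^2\setminus Q$. Choose $\kappa:S^2\to S^2$, homotopic to the identity, that takes a constant value $*$ outside $\Delta$. Only finitely many $Q$-components meet $\Theta^{-1}(\Delta)$. Let $U$ be one of them that is not full.

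The set $g_U(U)$ meets only finitely many sheets of $\theta_U$ over $\Delta$. Let $\varphi:X_U^\circ\to S^2$ equal $\kappa\theta_U$ on these sheets and $*$ elsewhere. There is a compactly supported isotopy $j_s$ of the connected surface $X_U^\circ$ that starts at the identity and moves these finitely many disks into the nonempty open set $X_U^\circ\setminus g_U(U)$. Then $\varphi j_s^{-1}g_U$ deforms $\kappa\Theta|U$ to $*$. This homotopy equals $*$ outside a compact subset of $U$.

Doing this for each such $U$ proves the claim, with $\psi=\kappa\theta_U$ on each $X_U^\circ\subset Y$ and $\psi(\infty)=*$. If there are no full components, we are done.

**Step 2: a tree of hyperbolic planes.** For each full $U$, replace the infinite values of $\nu_U$ by finite values so large that the Euler characteristic remains below $-C$. The resulting orbifold is the quotient of $\mathbb H^2$ by a cocompact Fuchsian group [Th, Ch. 13]. Write $p_U:\mathbb H^2\to X_U$ for the quotient map. By Gauss–Bonnet,
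$$\operatorname{area}(X_U)>2\pi C.\tag{4}$$
By Lemma 3.1, the subgroup of $\pi_1X_U^\circ$ defining $p_U$ over $X_U^\circ$ contains $R_U$.

Let $\widetilde M$ be the universal cover of $M$, with deck group $G$. On each full $U$, let $r(z)$ be the distance in $X_U$ from $g_U(z)$ to the set of punctures. Put $r=0$ elsewhere. The function $r$ is continuous, and we pull it back to $\widetilde M$. Choose $\varepsilon>0$ such that, for each full $U$, the closed $3\varepsilon$-disks in $\mathbb H^2$ around the lifts of the punctures are disjoint.

Consider the following bipartite graph. Its vertices are the components $a$ of $\{r>0\}\subset\widetilde M$ and the components $w$ of $\{r<3\varepsilon\}\subset\widetilde M$. Its edges are the components $e$ of the intersections $a\cap w$. Since $\widetilde M$ is connected and $H_1(\widetilde M)=0$, the Mayer–Vietoris sequence shows that this graph is a tree.

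Each $a$ covers a full component $U$, and $\pi_1a=\ker(\pi_1U\to\pi_1M)$. So the map $a\to U\to X_U$ lifts through $p_U$ to a map $\tilde g_a:a\to\mathbb H_a$, where $\mathbb H_a$ is a copy of $\mathbb H^2$. For each $\gamma\in G$, there is a unique deck transformation of $p_U$, viewed as an isometry $\gamma:\mathbb H_a\to\mathbb H_{\gamma a}$, with $\gamma\tilde g_a=\tilde g_{\gamma a}\gamma$. Each edge $e\subset a\cap w$ is mapped by $\tilde g_a$ into the $3\varepsilon$-disk around a single lift $x_e\in\mathbb H_a$ of a puncture.

Build a space $Z$ from the planes $\mathbb H_a$ and one point for each $w$, by joining $x_e$ to $w$ with a segment of length $\varepsilon$ for each edge $e\subset a\cap w$. Give $Z$ the path metric. The group $G$ acts on $Z$ by isometries. Any finite subset of $Z$ lies in a convex subspace obtained by successively gluing finitely many planes and segments at single points. Such gluings preserve the CAT(0) property [BH, II.11.1], so $Z$ is CAT(0). In particular, geodesics in $Z$ are unique and depend continuously on their endpoints.

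Define a continuous equivariant map $\Phi:\widetilde M\to Z$ as follows. Here $a$, $w$ and $e$ denote the components containing $z$, when they exist.

- If $r(z)\ge3\varepsilon$, then $\Phi(z)=\tilde g_a(z)$.
- If $2\varepsilon\le r(z)<3\varepsilon$, then $\Phi(z)$ is the point of $[x_e,\tilde g_a(z)]$ at distance $3(r(z)-2\varepsilon)$ from $x_e$.
- If $\varepsilon\le r(z)\le2\varepsilon$, then $\Phi(z)$ is the point of $[x_e,w]$ at distance $2\varepsilon-r(z)$ from $x_e$.
- If $r(z)\le\varepsilon$, then $\Phi(z)=w$.

Let $\Psi:Z\to Y$ be induced by the maps $p_U$ on the planes, and let it send all the added segments to $\infty$. It is continuous and $G$-invariant. The map $\Psi\Phi$ descends to a map $M\to Y$. Moving points radially near the punctures shows that this map is homotopic to $\lambda$.

**Step 3: straightening.** Let $\widetilde K\to K$ be the pullback of $\widetilde M\to M$ by $u$, and let $\Phi_0:\widetilde K\to Z$ be the equivariant map induced by $\Phi$. Order the vertices of $K$. Define $\Phi_1:\widetilde K\to Z$ to agree with $\Phi_0$ on vertices, and extend it inductively over each simplex by geodesic coning from the last vertex. The geodesic homotopy from $\Phi_0$ to $\Phi_1$ is equivariant. So $\Psi\Phi_1$ descends to a map $\lambda_1:K\to Y$ homotopic to $\lambda u$.

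Let $\rho_a:Z\to\mathbb H_a$ be the retraction that collapses each component of $Z\setminus\mathbb H_a$ to its attaching point. It maps $[z,z']$ onto $[\rho_az,\rho_az']$. Hence, for every simplex $\sigma$, the set $\Phi_1(\sigma)\cap\mathbb H_a$ lies in the convex hull of the images under $\rho_a\Phi_0$ of the vertices of $\sigma$. By Carathéodory's theorem this hull is, up to a set of area zero, a union of geodesic triangles $\Delta(\tau,a)$. Here $\tau$ runs over the 2-faces of $\sigma$ whose three vertices have distinct images in $\mathbb H_a$, and $\Delta(\tau,a)$ is spanned by those images.

A given $\tau$ has this property for at most one $a$. Indeed, if $a\ne a'$, cut $Z$ in a segment separating $\mathbb H_a$ from $\mathbb H_{a'}$. Two of the three vertices of $\tau$ are mapped to the same side. One of $\rho_a$, $\rho_{a'}$ is constant on that side.

Hyperbolic triangles have area at most $\pi$. There are countably many pairs $(\sigma,a)$, and there are exactly $C$ orbits of 2-simplices. Therefore $\lambda_1(K)\cap X_U^\circ$ has area at most $\pi C$. By (4), $\lambda_1$ omits a point of each $X_U^\circ$.

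The complement of these points in $Y$ has the homotopy type of a graph, so $\psi\lambda_1$ is null-homotopic. Hence so is $\Theta\simeq\psi\lambda uv\simeq\psi\lambda_1v$. ∎

## 5. Proof of Theorem A

Theorem A follows from Proposition 4.1 and the next statement.

**Proposition 5.1.** *Suppose that $(*)$ holds and $A$ is a covering. Suppose there is $C\ge0$ such that every finite subset of $S^2$ lies in some $Q$ that has a full component $U$ with $\chi(O_U)\ge-C$. Then $f$ is parabolic.*

*Proof.* Let $\mathcal S(Q)$ be the set of full $Q$-components with $\chi(O_U)\ge-C$. By (1), if there is an orbifold map $O'\to O$ and $\chi(O')\ge-C$, then $\chi(O)\ge-C$. So by Lemma 3.2(b), inclusion defines maps $\mathcal S(Q')\to\mathcal S(Q)$ for $Q\subset Q'$.

All the sets $\mathcal S(Q)$ are therefore nonempty, and their cardinalities are bounded by Lemma 3.3. Their inverse limit $\mathcal S$ is thus nonempty and finite. Its elements are nested families $(U_Q)_Q$.

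By Lemma 3.2(c), $A$ acts on $\mathcal S$: the image of $(U_Q)$ is the family whose member at each $Q\supset\operatorname{CV}(f)$ is $A(U_{f^{-1}Q})$. Choose a periodic element of $\mathcal S$. Replacing $f$ and $A$ by iterates, we may assume that it is fixed. Then
$$A^n(U_{f^{-n}Q})=U_Q\qquad\text{whenever }Q\supset\operatorname{CV}(f^n).$$
Write $O_Q=(X_Q,\nu_Q)$, $\theta_Q$ and $g_Q$ for the data of $U_Q$, and put $\chi_Q=\chi(O_Q)$. For $Q\supset\operatorname{CV}(f^n)$, Lemma 3.2(c) gives an orbifold covering
$$B_{n,Q}:O_{f^{-n}Q}\to O_Q,\qquad \theta_QB_{n,Q}=f^n\theta_{f^{-n}Q}.\tag{5}$$

**Step 1: $\chi_{Q_0}\le2/3$ for some $Q_0$.** Let $v=\#\operatorname{CV}(f)$. Choose $\ell$ with $d^\ell>2v$, and a closed round disk $D$ disjoint from $\operatorname{CV}(f^\ell)$. Let $u_n$ be the number of components of $f^{-n}(D)$ that contain no critical point of $f^n$. These components are disks, and at most $v$ of them meet $\operatorname{CV}(f)$. So $u_{n+1}\ge d(u_n-v)$. Since $u_\ell=d^\ell>2v$, it follows that $u_n\to\infty$.

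Count the components of the preimage of $D$ under the two sides of (5). By Lemma 3.3,
$$u_n\le N_D\deg B_{n,Q}.$$
For large $n$ and $Q\supset\operatorname{CV}(f^n)$, this gives $\deg B_{n,Q}\ge3$. Hence
$$\chi_Q=\chi_{f^{-n}Q}/\deg B_{n,Q}\le2/3.$$

**Step 2: $\deg\theta_Q$ is bounded.** Fix a closed round disk $D'\subset S^2\setminus Q_0$, and a sheet $D''\subset X_{Q_0}$ over it. For $Q\supset Q_0$, let $m$ be the degree of the orbifold map $\iota:O_Q\to O_{Q_0}$. In (1) all terms are nonnegative, and the term at $x\in\iota^{-1}(D'')$ is at least $\deg(\iota,x)-1$. Hence
$$\chi(\iota^{-1}D'')=m-\sum_{x\in\iota^{-1}D''}(\deg(\iota,x)-1)\ge m-(m\chi_{Q_0}-\chi_Q)\ge m/3-C.$$
The set $\iota^{-1}D''$ is a proper subcomplex of a connected surface, so its Euler characteristic is at most its number of components. That number is at most $N_{D'}$. Thus $m\le3(N_{D'}+C)$.

**Step 3: passing to the limit.** Choose $Q_1$ with $\deg\theta_{Q_1}$ maximal. For $Q\supset Q_1$, the map $\iota:X_Q\to X_{Q_1}$ is a homeomorphism. Use these maps to identify all the pairs $(X_Q,\theta_Q)$ with one pair $(X,\theta)$. Each $g_Q$ is then a restriction of $g=g_{Q_1}$, and has dense image.

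The functions $\nu_Q$ on $X$ are nondecreasing in $Q$. Since $\chi_Q\ge-C$, each exceeds $1$ at no more than $2(C+2)$ points. So $\nu=\sup_Q\nu_Q$ defines an orbifold structure on $X$.

For $Q\supset Q_1\cup f(Q_1)\cup\operatorname{CV}(f)$, the map $B_{1,Q}:X\to X$ satisfies $B_{1,Q}\,g=gA$ on $U_{f^{-1}Q}$. By density it does not depend on $Q$; call it $B$. We have $\theta B=f\theta$ and
$$\nu_Q(Bx)=\deg(B,x)\,\nu_{f^{-1}Q}(x).$$
Every finite set lies in some $f^{-1}Q$. Taking suprema therefore shows that $B$ is an orbifold self-covering of $(X,\nu)$. Lemma 2.1 completes the proof. ∎

## 6. Proof of Theorem B

Here $M=T^2$ and $A$ is only continuous. Taking degrees in $(*)$ gives $\deg A=d$.

For a $Q$-component $U$, let $m(U)$ be the degree of the proper map $\Theta:U\to S^2\setminus Q$. It is the sum of the degrees of $g_U$ at the points of one fibre of $\theta_U$. So $m(U)=0$ if $U$ is not full, and $m(U)=\deg g_U\cdot\deg\theta_U$ if $U$ is full.

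Let $\mathcal E(Q)=\{U:m(U)\neq0\}$. This set is nonempty, since $\sum m(U)=\deg\Theta$. Its cardinality is bounded by Lemma 3.3. For $Q\subset Q'$ we have $m(U)=\sum_{U'\subset U}m(U')$, so every member of $\mathcal E(Q)$ contains a member of $\mathcal E(Q')$.

Choose $Q_0$ with $k=\#\mathcal E(Q_0)$ maximal. For $Q\supset Q_0$ we can then write
$$\mathcal E(Q)=\{U^1_Q,\dots,U^k_Q\},$$
where each family $(U_Q^i)_Q$ is nested and $m(U_Q^i)$ does not depend on $Q$. The degrees of the maps $\theta_{U_Q^i}$ are nondecreasing in $Q$ and bounded by $|m(U_Q^i)|$. After enlarging $Q_0$, they are constant. As in Step 3 of Section 5, we obtain data $X_i$, $\theta_i$, $g_i$ independent of $Q\supset Q_0$.

Fix $n\ge1$. The subgroup $A^n_*\pi_1T^2$ has index $\det A_*^n=d^n$. So $A^n=Lh$, where $L:T'\to T^2$ is a normal covering of degree $d^n$ and $h:T^2\to T'$ has degree one. Let $Q\supset Q_0\cup f^n(Q_0)\cup\operatorname{CV}(f^n)$ and $Q'=f^{-n}Q$.

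Each $Q'$-component $U'$ is mapped properly by $h$ into a component $V$ of $L^{-1}(U)$, for some $Q$-component $U$. Moreover,
$$d^n\,m(U')=\deg(h:U'\to V)\cdot\deg(L:V\to U)\cdot m(U).$$
For fixed $V$, the degrees $\deg(h:U'\to V)$ sum to $1$. Thus each pair $(U,V)$ with $U\in\mathcal E(Q)$ receives at least one member of $\mathcal E(Q')$.

Both $\mathcal E(Q)$ and $\mathcal E(Q')$ have $k$ elements. So each $U\in\mathcal E(Q)$ has exactly one $V$, which receives exactly one $U'\in\mathcal E(Q')$, and $\deg(h:U'\to V)=1$.

A proper map of degree one is surjective on $\pi_1$, as one sees by lifting it to the covering defined by its image subgroup. Therefore
$$A_*^n\pi_1U'=L_*\pi_1V\quad\text{is normal in }\pi_1U.\tag{6}$$

The case $n=1$ shows that $A$ permutes the $k$ nested families. Passing to iterates, assume that it fixes the first, whose data we call $X$, $\theta$, $g$. Lemma 3.2(b) gives a branched covering $B:X\to X$ with $\theta B=f\theta$, and with $Bg=gA$ on $U_Q^1$ for large $Q$. By uniqueness, the map associated with $A^n$ is $B^n$. By (6) and the surjectivity of the maps $g_U$ on $\pi_1$, every $B^n$ is a normal branched covering.

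Let $e_n(x)$ be the common local degree of $B^n$ at the points of $B^{-n}(x)$. Then
$$e_n(x)\mid e_{n+1}(x),\qquad e_{n+1}(Bx)=\deg(B,x)\,e_n(x).$$
By Riemann–Hurwitz,
$$\sum_x\bigl(1-1/e_n(x)\bigr)=(1-d^{-n})\chi(X)<2,$$
so $e_n>1$ at no more than three points. Hence $\nu=\sup_ne_n$ is an orbifold structure on $X$, and $B$ is an orbifold self-covering of $(X,\nu)$. Apply Lemma 2.1. ∎

## 7. Proofs of Theorem C and Corollary D

Suppose that $U$ is full and $\chi(O_U)<0$. By Lemma 3.1, $\Gamma_U$ surjects onto a cocompact Fuchsian group: replace the infinite values of $\nu_U$ by large finite ones. Since $\Gamma_U$ is a quotient of a subgroup of $\pi_1M$, the group $\pi_1M$ then contains a free group of rank two.

So in both parts of Theorem C, all full components have $\chi(O_U)\ge0$. By Proposition 5.1, it suffices to find a full component for every sufficiently large $Q$.

**Proof of C(a).** If $\Theta$ is open, it is surjective and every $g_U$ is open. The image of $g_U$ is also closed, so every component is full. ∎

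**Proof of C(b).** Let $y$ be a stable value. We first show that there are an open disk $D\ni y$ and a component $W$ of $\Theta^{-1}(D)$ such that $\Theta:W\to D$ has nonzero degree.

Suppose not, and take $D$ arbitrarily small. Only finitely many $W$ meet $\Theta^{-1}(y)$. In each of them, choose a compact connected subsurface $\Sigma$ containing $W\cap\Theta^{-1}(y)$ in its interior. The total winding number of $\Theta|\partial\Sigma$ about $y$ is zero, so $\Theta|\partial\Sigma$ extends to a map $\Sigma\to D\setminus\{y\}$. This gives arbitrarily small perturbations of $\Theta$ that omit $y$, a contradiction.

We use one property of expanding Thurston maps [BM20, Lemma 2.2]: there is $\delta>0$ such that the lifts under $f^n$ of paths of diameter less than $\delta$ have diameters tending uniformly to zero. By subdivision, the lifts of any fixed path shrink uniformly too.

Let $Q\supset\operatorname{post}(f)$, put $Q_n=f^{-n}Q$, and fix $y_0\notin Q$. Join $f^n(y)$ to $y_0$ by a concatenation of a bounded number of paths of diameter less than $\delta$, and lift it starting at $y$. This gives points $y_n\in f^{-n}(y_0)$ with $y_n\to y$.

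Some component $\Omega_n$ of $W\setminus\Theta^{-1}(Q_n)$ maps to $D\setminus Q_n$ with nonzero degree. Let $U_n'$ be the $Q_n$-component containing it. Then $g_{U_n'}$ maps $\Omega_n$ properly and with nonzero degree to a component $E_n$ of $\theta_{U_n'}^{-1}(D\setminus Q_n)$. In particular, it maps $\Omega_n$ onto $E_n$. Lemma 3.2(a), applied to $f^n$ and $A^n$, gives a $Q$-component $U_n$ and a map $B_n:X_{U_n'}^\circ\to X_{U_n}^\circ$ with
$$B_n(E_n)\subset g_{U_n}(U_n).$$

For large $n$, pick $x_n\in E_n$ over $y_n$. Since $\Theta^{-1}(y_0)$ is compact, there are only finitely many possible pairs $(U_n,B_nx_n)$. So one pair $(U,x)$ occurs for infinitely many $n$.

Let $\gamma$ be any path in $X_U^\circ$ starting at $x$. For large such $n$, the lift of $\theta_U\gamma$ under $f^n$ starting at $y_n$ stays in $D\setminus Q_n$. It lifts further to a path in $E_n$ starting at $x_n$, and $B_n$ maps that path to $\gamma$. Hence $\gamma$ lies in $g_U(U)$. So $U$ is full, as required.

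It remains to recall why a light map $\Theta:T^2\to S^2$ has a stable value; the argument is classical. Suppose it has none. Take a fine triangulation of $S^2$ and an interior point of each triangle. Using cutoff functions, perturb $\Theta$ over small disjoint disks so that it omits these points, and then push it into the 1-skeleton. Thus $\Theta$ is a uniform limit of maps into graphs.

By lightness and compactness, connected sets with small $\Theta$-image are small. Take fine open covers of these graphs without triple intersections, pull them back, and pass to components. This gives arbitrarily fine open covers of $T^2$ without triple intersections, contradicting $\dim T^2=2$. ∎

**Proof of Corollary D.** Theorems A and B give $2\Rightarrow1$ and $3\Rightarrow1$.

By [BM20, Theorem 1.2], an expanding Thurston map is parabolic if and only if it is of Lattès type, if and only if it is a factor of a torus covering by a branched covering. Branched coverings are light and have nonzero degree. Together with Theorem C(b), this proves all the assertions about expanding maps.

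The parabolic rational maps are exactly the Lattès maps and the conjugates of $z^{\pm d}$ and $\pm T_d$, where $T_d(z+1/z)=z^d+z^{-d}$ [Mi]. Lattès maps satisfy conditions 2 and 3 by definition.

For the remaining maps, let $S$ be the circle obtained from $[-\infty,\infty]\times\{\pm1\}$ by gluing corresponding endpoints. On the torus $(\mathbb R/\mathbb Z)\times S$, put
$$\Theta_0(s,t,\eta)=e^{t+2\pi i\eta s},\qquad A(s,t,\eta)=(ms+j/2,\ mt,\ \eta),$$
where $m=\pm d$ and $j\in\{0,1\}$. Then $A$ is a covering, $\Theta_0$ is a continuous map to $\widehat{\mathbb C}$ of degree $\pm2$, and
$$\Theta_0\circ A=(-1)^j\,\Theta_0^{\,m}.$$
So $\Theta_0$ serves for $z^{\pm d}$, and $\Theta_0+1/\Theta_0$ serves for $\pm T_d$. ∎
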